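\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}{\mathrm{av}}

\begin{document}
\title{Sharp asymptotics and minimal moment conditions\\ for Tyler's M-estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare Tyler's M-estimator $\hat\Sigma$ with the sample covariance matrix $S$ of $n$ samples in $\R^p$. For standard Gaussian samples we find the exact asymptotics of $\|p\hat\Sigma-S\|$ for all $n>p\to\infty$. When $p/n\to y\in(0,1)$ the norm is asymptotic to $2\sqrt{y\ln n/((1-y)n)}$, which disproves the conjecture of Zhang, Cheng and Singer that the logarithm can be removed. For samples with i.i.d.\ entries and $p/n\to y\in(0,1)$, we prove that $p\hat\Sigma$ obeys the Mar\v{c}enko--Pastur law as soon as the variance is finite, and that $\|p\hat\Sigma-S\|\to0$ almost surely if and only if the fourth moment is finite. In the Gaussian case we also obtain the Tracy--Widom law for the largest eigenvalue.
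\end{abstract}

\section{Introduction}

The covariance of centered observations $x_1,\dots,x_n\in\R^p$ is usually estimated by $S=\frac1n\sum_i x_ix_i^\top$, a matrix that a few long observations can dominate. Tyler~\cite{Tyler} proposed to let each observation enter through its direction only. For $n>p$, his M-estimator is the positive definite solution of
\begin{equation}\label{eq:tyler}
\hat\Sigma=\frac pn\sum_{i=1}^n\frac{x_ix_i^\top}{x_i^\top\hat\Sigma^{-1}x_i},\qquad \tr\hat\Sigma=1 .
\end{equation}
It estimates the covariance up to a scalar, and its law is the same for all elliptical distributions of a given shape. Since the spectrum of $S$ is well understood, one would like to know how close $V=p\hat\Sigma$ is to $S$.

\subsection{Earlier work in high dimensions}

If the entries of the samples are i.i.d.\ with mean $0$ and variance $1$, and $p/n\to y$, the spectral distribution of $S$ converges almost surely to the Mar\v{c}enko--Pastur law $\mathrm{MP}_y$ \cite{MP,BS}. Frahm and Jaekel~\cite{FJ} conjectured the same limit for Tyler's estimator. Zhang, Cheng and Singer~\cite{ZCS} obtained it for $\mathcal N(0,\Id)$ samples and fixed $y\in(0,1)$ from the bound
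\[
\Pr(\|V-S\|>\eps)\le Cne^{-c\eps^2n}\qquad(\eps<c').
\]
This gives the rate $\sqrt{\ln n/n}$, and they conjectured that the factor $\sqrt{\ln n}$ is superfluous. They remarked that $\|V-S\|\to0$ should also follow from their proof for i.i.d.\ entries with more than eight moments, the assumption used by Couillet et al.~\cite{CPS} for Maronna's estimator. They also asked for the distribution of the top eigenvalue.

Goes et al.~\cite{GLN} treated a regularized estimator. Romanov, Kur and Nadler~\cite{RKN} repaired a gap in~\cite{ZCS} and proved concentration bounds for three classes of continuous distributions: independent sub-Gaussian entries with bounded densities, log-concave laws, and laws with convex concentration and small ball properties. Their bounds also give at best the rate $\sqrt{\ln n/n}$, with constants depending on $y<1$. The distance from $V$ to the population matrix was studied by D\"umbgen~\cite{Dum} and by Franks and Moitra~\cite{FM}, and Lau and Ramachandran~\cite{LR} found its optimal order $\sqrt{p/n}$ for $n\ge Cp$. That distance is of larger order than $\|V-S\|$ in the range where it was determined.

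\subsection{Main results}

Theorem~\ref{thm:gauss} determines $\|V-S\|$ for Gaussian samples, up to a factor $1+o(1)$, with no condition on $p/n$. It shows that the rate $n^{-1/2}$ holds exactly when $p=O(n/\ln n)$, and that the norm tends to zero exactly when $n-p\gg\ln n$. Theorem~\ref{thm:iid} treats i.i.d.\ entries, with no assumption of a density. It proves the Mar\v{c}enko--Pastur law under a finite variance, and gives necessary and sufficient moment conditions for $\|V-S\|\to0$. Corollaries~\ref{cor:Q} and~\ref{cor:gauss} cover dependent entries, the case $p/n\to1$, and the largest eigenvalue.

Like \cite{CPS,ZCS,RKN}, we write the estimator as a weighted sum of the $x_ix_i^\top$ and study the weights. Our main tool is a deterministic inequality, Lemma~\ref{lem:sandwich}(a), which places each weight between a harmonic and an arithmetic mean of the others. The matrix of coefficients in these means is essentially the off-diagonal part of the Hessian used in \cite{ZCS,RKN}, and the idea of exploiting its many large entries comes from there. Comparing extreme weights after leaving out one sample follows~\cite{CPS}.

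Section~\ref{sec:results} states the results and derives them from a few lemmas, which are proved in Section~\ref{sec:proofs}.

Throughout,
\[
q=n-p,\qquad y=p/n,\qquad m=pq/n,
\]
and $X$ is the $p\times n$ matrix with columns $x_i$. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator (or Euclidean), Frobenius and nuclear norms, and $\|a\|_\av=\|a\|/\sqrt n$ for $a\in\R^n$. The positive constants $c,C$ may change from line to line. ``With high probability'' means with probability tending to one.

\section{Tyler's M-estimator and the sample covariance matrix}\label{sec:results}

\subsection{Properties of the weights}

Let $u_i=x_i/\|x_i\|$, and for $a\in\R^n$ put
\[
S(a)=\frac1n\sum_i a_ix_ix_i^\top,\qquad T(a)=\frac pn\sum_i a_iu_iu_i^\top,\qquad T=T(\one).
\]
We call $w\in(0,\infty)^n$ a \emph{weight vector} if $w_i\,x_i^\top S(w)^{-1}x_i=p$ for all $i$. This property is preserved when $w$ is rescaled and when an invertible linear map is applied to the data. The solutions of~\eqref{eq:tyler} are the matrices $S(w)/\tr S(w)$, so that
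\[
V=S(\hat w),\qquad \hat w_i=p/(x_i^\top V^{-1}x_i).
\]
By Kent and Tyler~\cite{KT}, the solution exists and is unique if the $x_i$ are nonzero and every subspace of dimension $1\le k<p$ contains fewer than $kn/p$ of them. For Gaussian samples this holds almost surely whenever $n>p$.

Suppose that the $x_i$ are nonzero and that the matrices $A_i=\sum_{j\ne i}x_jx_j^\top$ are invertible. Define
\[
h_i=x_i^\top A_i^{-1}x_i,\quad \ell_i=\frac{h_i}{1+h_i},\quad r_i=\frac{p}{qh_i},\quad K_{ij}=\frac{(x_i^\top A_i^{-1}x_j)^2}{h_i}\ \ (j\ne i),
\]
and $K_{ii}=0$. The matrix $K$ is stochastic, and we write $K_i(J)=\sum_{j\in J}K_{ij}$. If $P=X^\top(XX^\top)^{-1}X$, the Sherman--Morrison formula gives $\ell_i=P_{ii}$ and $\ell_i(1-\ell_i)K_{ij}=P_{ij}^2$ for $j\neq i$.

\begin{lemma}\label{lem:sandwich}
(a) Every weight vector satisfies, for all $i$,
\[
r_i\Big(\sum_jK_{ij}w_j^{-1}\Big)^{-1}\le w_i\le r_i\sum_jK_{ij}w_j .
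\]
(b) Let the rows of a $q\times n$ matrix $Z$ be a basis of $\ker X$. If $w$ is a weight vector for the columns of $Z$, then $(1/w_i)_i$ is a weight vector for the columns of $X$.
\end{lemma}

Part (b) is the classical Gale (or Naimark) duality of frames.

\subsection{Gaussian samples}

In this subsection the $x_i$ are i.i.d.\ $\mathcal N(0,\Id)$ and $n>p=p(n)\to\infty$. Let $\delta>0$ solve
\[
\delta-\ln(1+\delta)=\frac{2\ln n}{m},
\]
and set
\[
\theta=y\delta,\qquad \sigma=\sqrt{2/n},\qquad
\Lambda=\begin{cases}2\sigma,&\theta\le\sigma,\\ \theta+\sigma^2/\theta,&\theta>\sigma.\end{cases}
\]
We always have $\delta\ge2\sqrt{\ln n/m}$, with asymptotic equality when $m/\ln n\to\infty$. In particular
\begin{equation}\label{eq:Lambda}
\Lambda\ge\theta\ge2\sqrt{y\ln n/n},\qquad \Lambda\ge2\sigma .
\end{equation}

\begin{lemma}\label{lem:weights}
If $\inf_n y>0$, then $\|\hat w-\one\|_\infty/\delta\to1$ and $\|\hat w-\one\|_\av/\delta\to0$ in probability. If $q=O(\ln n)$, then on an enlarged probability space there are i.i.d.\ variables $\gamma_i\sim\chi^2_q/q$ with $\max_i|\hat w_i/\gamma_i-1|\to0$ in probability.
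\end{lemma}

\begin{lemma}\label{lem:norm}
With high probability, for all $a\in\R^n$ simultaneously,
\[
y\|a\|_\infty-2\|a\|_\av\le\|T(a)\|\le(1+o(1))\Big(\sqrt{y\|a\|_\infty}+6\sqrt{\|a\|_\av}\Big)^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:small}
If $y\to0$, then in probability (a) $\|S-T\|/\Lambda\to1$ and (b) $\|V-T\|/\Lambda\to0$.
\end{lemma}

\begin{thm}\label{thm:gauss}
Let $x_1,\dots,x_n$ be i.i.d.\ $\mathcal N(0,\Id)$ and $n>p\to\infty$. Then
\[
\|p\hat\Sigma-S\|/\Lambda\to1\quad\text{in probability.}
\]
In particular, with all limits in probability:
\begin{itemize}
\item If $y\to y_0\in(0,1)$, then $\sqrt{n/\ln n}\,\|p\hat\Sigma-S\|\to2\sqrt{y_0/(1-y_0)}$.
\item If $y\ln n\to\kappa<\infty$, then $\sqrt n\,\|p\hat\Sigma-S\|$ tends to $2\sqrt2$ for $\kappa\le1/2$, and to $2\sqrt\kappa+1/\sqrt\kappa$ for $\kappa>1/2$.
\item $\|p\hat\Sigma-S\|\to0$ if and only if $(n-p)/\ln n\to\infty$.
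\end{itemize}
\end{thm}

The two parameters have different sources. The sample with the most atypical weight contributes a rank one term of size $\theta$ to $V-S$. For small $y$, the other samples together contribute a semicircular spectrum of radius $2\sigma$. The form of $\Lambda$ is the familiar one for a rank one perturbation of a Wigner matrix~\cite{BN}.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Passing to subsequences, we may assume that $y\to0$ or $\inf y>0$. The first case is Lemma~\ref{lem:small}. In the second, $\theta/\sigma\to\infty$ by~\eqref{eq:Lambda}, so $\Lambda/\theta\to1$. We have $V-S=T(a)$ with $a_i=(\hat w_i-1)\|x_i\|^2/p$, and $\max_i|\|x_i\|^2/p-1|\to0$ in probability. By Lemma~\ref{lem:weights}, $\|a\|_\infty=(1+o_P(1))\delta$ and $\|a\|_\av=o_P(\delta)$. Lemma~\ref{lem:norm} gives $\|T(a)\|=(1+o_P(1))y\delta$. The three special cases follow by evaluating $\Lambda$.
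\end{proof}

A different scaling of the estimator does not rescue the conjecture of~\cite{ZCS}. For fixed $y$ and any scalar $b$, possibly random, we have $\|bV-S\|\ge|b-\tr S/p|$ and $\tr S/p=1+O_P(1/n)$. Hence $\|V-S\|\le(1+\|V\|)\|bV-S\|+O_P(1/n)$.

\subsection{General distributions and the spectrum}

Now let $y\to y_0\in(0,1)$. We first assume only that the samples are i.i.d.\ and that their quadratic forms concentrate weakly:
\begin{equation}\label{eq:Q}
\sup_{0\preceq M\preceq\Id}\Pr\big(|x_1^\top Mx_1-\tr M|>\eps p\big)\to0\qquad\text{for every }\eps>0 .
\end{equation}
Under this condition the spectral distribution of $S$ converges almost surely to $\mathrm{MP}_{y_0}$, as shown by Yaskov~\cite{Yas}. By the median of $n$ numbers we mean the $\lceil n/2\rceil$-th smallest.

\begin{lemma}\label{lem:bulk}
Assume~\eqref{eq:Q} and let $\eta>0$. For large $n$, with probability at least $1-e^{-cn}$, every weight vector with median $1$ satisfies $|w_i-1|\le\eta$ for all but $\eta n$ indices.
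\end{lemma}

Next let $(x_{ki})_{k,i\ge1}$ be i.i.d.\ copies of a variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$, and let $x_i=(x_{1i},\dots,x_{pi})^\top$. We use the following fact for centered $\xi$ of any finite variance: $\|S\|\to(1+\sqrt{y_0})^2\E\xi^2$ almost surely if $\E\xi^4<\infty$ \cite{YBK}, and in probability if $t^4\Pr(|\xi|>t)\to0$ as $t\to\infty$ \cite{Sil89}.

\begin{lemma}\label{lem:extreme}
For i.i.d.\ entries, \eqref{eq:Q} holds. Almost surely, $\hat\Sigma$ exists and is unique for large $n$, $\liminf\lambda_{\min}(S)>0$, and the weight vector with median $1$ satisfies $\max_iw_i\to1$. Moreover, $\min_iw_i\to1$ almost surely if $\E\xi^4<\infty$, and in probability if $t^4\Pr(|\xi|>t)\to0$.
\end{lemma}

\begin{thm}\label{thm:iid}
Let the entries be i.i.d.\ with mean $0$ and variance $1$, and let $p/n\to y_0\in(0,1)$.
\begin{itemize}
\item[(a)] Almost surely, $\hat\Sigma$ exists for all large $n$, $\|p\hat\Sigma-S\|_*/p\to0$, and the spectral distribution of $p\hat\Sigma$ converges weakly to $\mathrm{MP}_{y_0}$.
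\item[(b)] $\|p\hat\Sigma-S\|\to0$ almost surely if and only if $\E\xi^4<\infty$.
\item[(c)] $\|p\hat\Sigma-S\|\to0$ in probability if and only if $t^4\Pr(|\xi|>t)\to0$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $w$ have median $1$. By Lemmas~\ref{lem:bulk} and~\ref{lem:extreme}, almost surely $\|w-\one\|_\infty\le1$ for large $n$ and $\frac1n\sum_i|w_i-1|\to0$. For any $L$,
\[
\frac{\|S(w)-S\|_*}p\le\frac1{np}\sum_i|w_i-1|\,\|x_i\|^2\le\frac{L^2}n\sum_i|w_i-1|+\frac1{np}\sum_{k,i\le n}x_{ki}^2\,1_{|x_{ki}|>L}.
\]
By the law of large numbers, and letting $L\to\infty$, the left side tends to $0$. Since $\tr S/p\to1$, we get $\tr S(w)/p\to1$. Thus $\hat w=(1+o(1))w$ and $\|V-S\|_*/p\to0$. Lidskii's inequality transfers the limiting spectral distribution from $S$ to $V$.

(b), (c) Sufficiency follows from $\|V-S\|\le\|\hat w-\one\|_\infty\|S\|$ and Lemma~\ref{lem:extreme}.

Conversely, suppose that $\|V-S\|\to0$ in one of the two senses. The limits below are in the same sense and uniform in $i$. Since $\lambda_{\min}(S)$ stays away from zero, $\|S^{-1/2}VS^{-1/2}-\Id\|\to0$. Therefore
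\[
\hat w_i\ell_i=\hat w_i\,x_i^\top S^{-1}x_i/n=y+o(1).
\]
Let $W=\max_j\hat w_j=1+o(1)$. Evaluating $V\preceq WS-(W-\hat w_i)x_ix_i^\top/n$ at the vector $S^{-1}x_i$ gives $1-o(1)\le W-(W-\hat w_i)\ell_i$. Hence
\begin{equation}\label{eq:lev}
\max_i\ell_i\le y_0+o(1).
\end{equation}
On the other hand, $\ell_i=\max_v(v^\top x_i)^2/\sum_j(v^\top x_j)^2\ge x_{ki}^2/\sum_{j\le n}x_{kj}^2$ for every $k\le p$.

Fix $L>2$ with $L/(L+2)>y_0$, and take $n=2^l$. Let $E_l$ be the event that, for some row $k\in(p(n/2),p(n)]$ and some $i\le n$,
\[
x_{ki}^2>Ln\qquad\text{and}\qquad\sum_{j\le n,\,j\ne i}x_{kj}^2\le2n .
\]
On $E_l$ we have $\max_i\ell_i\ge L/(L+2)$. For a given row the events for different $i$ are disjoint, so by Markov's inequality the row qualifies with probability at least $\frac n2\Pr(\xi^2>Ln)$. Thus, for large $l$, the events $E_l$ are independent and
\[
\Pr(E_l)\ge c\min\{1,\,4^l\Pr(\xi^2>L2^l)\}.
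\]
If \eqref{eq:lev} holds in probability, then $\Pr(E_l)\to0$, which gives $t^4\Pr(|\xi|>t)\to0$. If it holds almost surely, then $\sum_l\Pr(E_l)<\infty$ by the Borel--Cantelli lemma, which gives $\E\xi^4<\infty$.
\end{proof}

Independence of the entries is not needed for the limiting spectrum if the scale is set by the median weight.

\begin{cor}\label{cor:Q}
Assume~\eqref{eq:Q} and $y\to y_0\in(0,1)$, and suppose that \eqref{eq:tyler} has a solution with high probability. Then the spectral distribution of $V/\operatorname{median}(\hat w)$ converges in probability to $\mathrm{MP}_{y_0}$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:bulk}, after a perturbation of rank at most $\eta n$ the matrix lies between $(1-\eta)S$ and $(1+\eta)S$. Apply interlacing and~\cite{Yas}, and let $\eta\to0$.
\end{proof}

For Gaussian samples, and hence for all spherical distributions without an atom at the origin, more can be said. The distance $\sqrt{\ln n/n}$ is much larger than the Tracy--Widom scale $n^{-2/3}$, so part (b) below does not follow from Weyl's inequality.

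\begin{cor}\label{cor:gauss}
Let the samples be i.i.d.\ $\mathcal N(0,\Id)$.
\begin{itemize}
\item[(a)] If $y\to1$, the spectral distribution of $V$ converges in probability to $\mathrm{MP}_1$ if and only if $q\to\infty$. For fixed $q$ it converges to the law whose Stieltjes transform solves $zs(z)=-\E\,(1+s(z)\chi_q^2/q)^{-1}$.
\item[(b)] If $p/n=y\in(0,1)$ is fixed, then
\[
y^{1/6}(1+\sqrt y)^{-4/3}\,n^{2/3}\big(\lambda_{\max}(V)-(1+\sqrt y)^2\big)
\]
converges in distribution to the Tracy--Widom law $\mathrm{TW}_1$.
\end{itemize}
\end{cor}

\begin{proof}
Let $M=pS^{-1/2}VS^{-1/2}/\tr(S^{-1}V)$. This is $p$ times Tyler's estimator of the whitened samples $S^{-1/2}x_i$, and these are independent of $S$. The eigenvalues of $V$ are those of $M^{1/2}SM^{1/2}$ divided by $\tr(SM)/p$. Given $M$, that matrix is a Gaussian sample covariance matrix with population $M$, and the divisor has mean $1$ and variance $2\tr M^2/(np^2)\le2/n$. Also, $M$ is proportional to $U^\top\mathrm{diag}(\hat w)U$, where $U=X^\top S^{-1/2}/\sqrt n$ has orthonormal columns.

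(a) If $q\to\infty$, then $\|\hat w-\one\|_\av\to0$ in probability by Lemma~\ref{lem:weights}: use its first assertion when $q/\ln n\to\infty$ and its second when $q=O(\ln n)$. Hence $\|V-S\|_*/p\to0$.

For fixed $q$, Lemma~\ref{lem:weights} and interlacing show that the spectral distribution of $M$ converges to the law $\nu$ of $\chi_q^2/q$. By Silverstein's theorem~\cite{Sil95}, the limit for $M^{1/2}SM^{1/2}$ satisfies $s=\int\{t(1-y_0-y_0zs)-z\}^{-1}d\nu(t)$, here with $y_0=1$. This is the stated equation. If the limit were $\mathrm{MP}_1$, we would have $\int(1+ts)^{-1}d\nu=(1+s)^{-1}$ on an open set, and $\nu$ would be a point mass.

(b) Let $\nu_M$ be the spectral distribution of $M$. Let $E_+$ be the minimum of $\tau^{-1}+y\int t(1-t\tau)^{-1}d\nu_M(t)$ over $0<\tau<1/\|M\|$, attained at $\tau_+$, and put $\gamma_0^{-3}=\tau_+^{-3}+y\int t^3(1-t\tau_+)^{-3}d\nu_M(t)$. Lee and Schnelli~\cite[Corollary 2.7]{LS} prove that
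\[
\gamma_0n^{2/3}\big(\lambda_{\max}(M^{1/2}SM^{1/2})-E_+\big)\Rightarrow \mathrm{TW}_1
\]
for deterministic $M$ with $\|M\|$ and $\|M^{-1}\|$ bounded and $\limsup\tau_+\|M\|<1$.

We apply this conditionally on $M$. Lemma~\ref{lem:weights} gives $\|M-\Id\|=O_P(\sqrt{\ln n/n})$, so $\tau_+\to(1+\sqrt y)^{-1}$ and $\gamma_0\to y^{1/6}(1+\sqrt y)^{-4/3}$. Since $\tr(M-\Id)=0$, the linear term in the expansion of the integral around $t=1$ vanishes, and $E_+=(1+\sqrt y)^2+O_P(\ln n/n)$. Finally, $\tr(SM)/p=1+O_P(1/n)$.
\end{proof}

\section{Proofs of the lemmas}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:sandwich}}

(a) Let $A=\sum_{j\ne i}w_jx_jx_j^\top$. By the Sherman--Morrison formula, $w_i\,x_i^\top A^{-1}x_i=p/q$. Put $b=A_i^{-1}x_i$ and $z_j=b^\top x_j$, so that $z_j^2=h_iK_{ij}$ and $x_i=\sum_{j\ne i}z_jx_j$. The Cauchy--Schwarz inequality gives
\[
h_i^2=(b^\top x_i)^2\le(b^\top Ab)(x_i^\top A^{-1}x_i),\qquad b^\top Ab=h_i\sum_jK_{ij}w_j .
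\]
For $v=A^{-1}x_i$ it also gives $(v^\top x_i)^2\le(\sum_{j\ne i}z_j^2/w_j)\,v^\top Av$, and $v^\top Av=v^\top x_i$. Together,
\[
h_i\Big(\sum_jK_{ij}w_j\Big)^{-1}\le x_i^\top A^{-1}x_i\le h_i\sum_jK_{ij}w_j^{-1},
\]
which is the claim.

(b) Let $D=\mathrm{diag}(w)$. The weight equations say that the orthogonal projection onto the row space of $ZD^{1/2}$ has constant diagonal. The row space of $XD^{-1/2}$ is its orthogonal complement, so its projection has constant diagonal too.\qed

\subsection{Proof of Lemma~\ref{lem:weights}}

We use the following consequence of Lau and Ramachandran~\cite[Theorem 1.1]{LR}: for Gaussian samples,
\begin{equation}\label{eq:LR}
\|V-\Id\|\to0\ \text{in probability whenever }p/n\to0 .
\end{equation}
We also need the extremes of chi-square variables.

\begin{lemma}\label{lem:chi}
Let $\gamma_1,\dots,\gamma_n$ be i.i.d.\ $\chi_k^2/k$, where $k/m\to1$. Then $n\Pr(|\gamma_1-1|>(1+\eta)\delta)\to0$ for each $\eta>0$. Both $\max_i(\gamma_i-1)/\delta$ and $\max_i|\gamma_i-1|/\delta$ tend to $1$ in probability.
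\end{lemma}

\begin{proof}
The function $\phi(t)=t-\ln(1+t)$ is convex, $\phi(0)=0$, and $k\phi(\delta)/2=(1+o(1))\ln n$. Chernoff's bound gives $\Pr(|\gamma_1-1|>t)\le2e^{-k\phi(t)/2}$, which proves the first claim. By Stirling's formula, the density of $\gamma_1$ at $1+t$ is at least $c\sqrt k(1+t)^{-1}e^{-k\phi(t)/2}$. Integrating over $[(1-2\eta)\delta,(1-\eta)\delta]$ gives
\[
n\Pr(\gamma_1-1\ge(1-2\eta)\delta)\ge c\eta\,\frac{\sqrt k\,\delta}{1+\delta}\,n^{\eta-o(1)}\to\infty,
\]
because $k\ge1$ and $k\delta^2\to\infty$. The second claim follows by independence.
\end{proof}

Passing to subsequences, we may assume that $q=O(\ln n)$ or $q/\ln n\to\infty$.

\medskip\noindent\textbf{The case $q=O(\ln n)$.}
The kernel of $X$ is uniformly distributed, so we may realize it as the row space of a $q\times n$ standard Gaussian matrix with columns $z_i$. Let $V'$ be $q$ times Tyler's estimator of the $z_i$. By~\eqref{eq:LR}, $\|V'-\Id\|\to0$ in probability. By Lemma~\ref{lem:sandwich}(b), the numbers
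\[
w_i=z_i^\top V'^{-1}z_i/q=(1+o_P(1))\gamma_i,\qquad\gamma_i=\|z_i\|^2/q,
\]
form a weight vector for $X$, and the error is uniform in $i$. Since $\tr S(w)/p\to1$, the same expansion holds for $\hat w$. Here $\delta\ge c$ and $\|\gamma-\one\|_\av=O_P(q^{-1/2})=o_P(\delta)$, so Lemma~\ref{lem:chi} finishes this case.

\medskip\noindent\textbf{The case $q/\ln n\to\infty$.}
Now $m/\ln n\to\infty$ and $\delta=(2+o(1))\sqrt{\ln n/m}\to0$. We find the law of $r$ and $K$, and then show that $w$ is close to $r$.

\emph{Step 1: the matrix $K$.} Fix $i$, and let $X_i$ be $X$ without its $i$-th column. Put $z=X_i^\top A_i^{-1}x_i$ and $\Pi=X_i^\top A_i^{-1}X_i$. Then $\|z\|^2=h_i$, $K_{ij}=z_j^2/h_i$, and $\Pi$ is a projection of rank $p$ that fixes $z$. Multiplying $X_i$ on the right by an orthogonal matrix preserves the law of the data and the value of $h_i$, and this action is transitive on pairs $(z/\|z\|,\Pi)$. Hence that pair is uniformly distributed and independent of $h_i$.

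In particular, the $i$-th row of $K$ has the law of $(g_j^2/\sum_lg_l^2)_{j\ne i}$ for $n-1$ independent standard Gaussians. Note that $\Pr(g_1^2\ge1/25)>0.8$. Apply Chernoff's bound, Markov's inequality with fourth moments for $\sum_jg_j^4$, and a union bound over rows. With high probability,
\begin{equation}\label{eq:rows}
\text{each row has at least $3n/4$ entries }\ge\frac1{50n},\quad\text{and}\quad\max_i\sum_jK_{ij}^2\le\frac4n .
\end{equation}

\emph{Step 2: the vector $r$.} Given $x_i$, we have $1/(u_i^\top A_i^{-1}u_i)\sim\chi_q^2$. Thus $r_i$ has the $F_{q,p}$ distribution, and $\E(r_i-1)^2=O(1/m)$. The density of $\ln r_i$ is proportional to $e^{-\psi(s)}$, where
\[
\psi(s)=\tfrac n2\ln\big(y+(1-y)e^s\big)-\tfrac q2s .
\]
Here $\psi(0)=\psi'(0)=0$ and $e^{-|s|}\le2\psi''(s)/m\le e^{|s|}$. Therefore, for fixed $b>0$, each of the events $r_i>1+b\delta$ and $r_i<1-b\delta$ has probability $n^{-b^2+o(1)}$.

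For $j\ne i$ we have $\ell_j=\Pi_{jj}-\ell_iK_{ij}$, and $(\Pi_{jj},K_{ij})$ is independent of $\ell_i$ by Step 1. So $\Pr(\ell_j<t\mid\ell_i)$ is nondecreasing in $\ell_i$, and the events $\{\ell_i<t\}$ are pairwise negatively correlated. Since $r_i$ is a decreasing function of $\ell_i$, the number of $i$ with $r_i>1+b\delta$ has variance at most its mean. Chebyshev's inequality for $b<1$ and a union bound for $b>1$ give
\[
\rho:=\|r-\one\|_\infty=(1+o_P(1))\delta,\qquad\|r-\one\|_\av=O_P(m^{-1/2})=o_P(\delta).
\]

\emph{Step 3: comparison of $w$ with $r$.} Work on the event where \eqref{eq:rows} holds and $\rho$ is small. Let $w$ be the weight vector with mean $1$, let $\mu$ be its median, and put $e=w-\one$. By~\eqref{eq:rows}, $K_i(J)\ge\alpha:=1/200$ whenever $|J|\ge n/2$. Lemma~\ref{lem:sandwich}(a), at an index where $w$ attains its maximum $W$, gives
\[
W\le(1+\rho)\big((1-\alpha)W+\alpha\mu\big).
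\]
Hence $W\le(1+C\rho)\mu$. The other half of the lemma gives $\min_iw_i\ge(1-C\rho)\mu$ in the same way. So $\|e\|_\infty\le C\rho$, and expanding both sides of Lemma~\ref{lem:sandwich}(a) yields, in each coordinate,
\begin{equation}\label{eq:linear}
e=(r-\one)+Ke+O(\rho^2).
\end{equation}

The matrix $K$ is reversible for the probability vector $\pi_i\propto\ell_i(1-\ell_i)$, and $n\pi_i=1+O(\rho)$. By~\eqref{eq:rows}, $\sum_j\min(K_{ij},K_{i'j})\ge1/100$ for all $i,i'$, so $K$ contracts $\max f-\min f$ by the factor $0.99$. Its eigenvalues on the $\pi$-orthogonal complement of the constants therefore have modulus at most $0.99$. Take standard deviations under $\pi$ in~\eqref{eq:linear} and use $\sum_ie_i=0$. This gives
\[
\|e\|_\av\le C(\|r-\one\|_\av+\rho^2)=o_P(\delta).
\]
By~\eqref{eq:rows} again, $\|Ke\|_\infty\le2\|e\|_\av$, so \eqref{eq:linear} gives $\|e\|_\infty=(1+o_P(1))\delta$. Finally,
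\[
\tr S(w)/p-1=\frac1n\sum_iw_i\big(\|x_i\|^2/p-1\big)=O_P(p^{-1/2})=o_P(\delta),
\]
so $\|\hat w-w\|_\infty=o_P(\delta)$.\qed

\subsection{Proof of Lemma~\ref{lem:norm}}

For $|J|=k$, let $X_J$ and $U_J$ have columns $x_j$ and $u_j$, $j\in J$. Gaussian concentration and the bound $\E\|X_J\|\le\sqrt p+\sqrt k$ (see~\cite{DS}) give, for $\lambda>0$,
\[
\E e^{\lambda\|X_J\|}\le e^{\lambda(\sqrt p+\sqrt k)+\lambda^2/2}.
\]
Since $\E[X_J\mid U_J]=c_p\sqrt p\,U_J$ with $c_p\to1$, Jensen's inequality gives the same bound for $c_p\sqrt p\,\|U_J\|$. A deviation of $2\sqrt{k\ln(en/k)}$ thus has probability at most $(en/k)^{-2k}$. By a union bound, with high probability all $J$ satisfy
\[
c_p\|T(1_J)\|^{1/2}\le\sqrt y+3\sqrt{\varphi(|J|/n)},\qquad\varphi(x)=x\ln(e/x).
\]
Let $s=\|a\|_\av$ and $J_t=\{i:|a_i|>t\}$. Then $|J_t|/n\le\min(1,s^2/t^2)$, so $\int_0^\infty\varphi(|J_t|/n)\,dt\le4s$. The upper bound follows from $\|T(a)\|\le\int_0^{\|a\|_\infty}\|T(1_{J_t})\|\,dt$ and Minkowski's inequality.

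Given $u_i$, the variables $p^2(u_i^\top u_j)^4$, $j\neq i$, are i.i.d.\ with mean at most $3$ and bounded fourth moment. So $\sum_{j\ne i}(u_i^\top u_j)^4\le4n/p^2$ for all $i$ with high probability. On this event, $|u_i^\top T(a)u_i-ya_i|\le2\|a\|_\av$ by the Cauchy--Schwarz inequality, which gives the lower bound.\qed

\subsection{Proof of Lemma~\ref{lem:small}}

Both parts use a bound for independent terms, in which $a_i$ may depend on $u_i$.

\begin{lemma}\label{lem:bern}
Let $(a_i,u_i)$, $i\in J\subset\{1,\dots,n\}$, be independent pairs, with $u_i$ uniform on the sphere and $\E a_i^4\le s^4$. Let $a_i=0$ for $i\notin J$. For each $\tau>0$,
\[
\|T(a)-\E T(a)\|\le C(s\sqrt y+\tau y)
\]
with probability at least $1-2e^{-p}-\sum_i\Pr(|a_i|>\tau)$.
\end{lemma}

\begin{proof}
We may assume $\sum_i\Pr(|a_i|>\tau)\le1$. By H\"older's inequality, replacing $a_i$ with $a_i1_{|a_i|\le\tau}$ changes $\E T(a)$ by at most $Cs/\sqrt n$. For a unit vector $v$ and $k\ge2$, the truncated variables satisfy
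\[
\E|a_i\,p(u_i^\top v)^2|^k\le\tau^{k-2}s^2\big((4k-1)!!\big)^{1/2}\le\tau^{k-2}s^24^kk!\,.
\]
Apply Bernstein's inequality with failure probability $2e^{-4p}$ at each point of a $1/4$-net of the sphere of size at most $9^p$.
\end{proof}

\subsubsection{Proof of part (a)}

Write $H=S-T=\sum_id_iu_iu_i^\top$, where $d_i=y(\gamma_i-1)$ and $\gamma_i=\|x_i\|^2/p$. The $d_i$ are i.i.d.\ and independent of the $u_i$. They satisfy $\E d_i=0$, $\E d_i^2=y\sigma^2$ and $\E|d_i|^k\le C_k(y\sigma^2)^{k/2}$. By Lemma~\ref{lem:chi}, both $\max_id_i$ and $\max_i|d_i|$ equal $(1+o_P(1))\theta$.

\medskip\noindent\textbf{Upper bound.}
Let $\gamma'$ be an independent copy of $\gamma$, and put $H'=\sum_id_i\gamma_i'u_iu_i^\top$. Then $H'-H=T(a)$ with $a_i=(\gamma_i-1)(\gamma_i'-1)$. Lemma~\ref{lem:bern} with $s=C/p$ and $\tau=4\delta^2$ gives $\|H'-H\|=O_P(\sqrt y/p+y\delta^2)$. This is $o_P(\Lambda)$: if $p\ge\ln^2n$ then $y\delta^2=o(\theta)$, and otherwise $y\delta^2\le C\ln^4n/n$.

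The vectors $\sqrt{p\gamma_i'}\,u_i$ are the rows of an $n\times p$ standard Gaussian matrix $\Gamma$ independent of $d$, and
\[
\lambda_{\max}(H')=\max_{\|v\|=1}f(\Gamma v),\qquad f(z)=\frac1p\sum_id_iz_i^2 .
\]
We use Gordon's inequality~\cite{Gor}, in the manner of~\cite{TOH}. It states that if two centered Gaussian arrays have equal covariances within each row, and $\mathcal X$ has larger covariances than $\mathcal Y$ between different rows, then $\min_i\max_j(\mathcal X_{ij}-c_{ij})$ is stochastically larger than $\min_i\max_j(\mathcal Y_{ij}-c_{ij})$ for all constants $c_{ij}$.

Condition on $d$, and let $\mathcal Z$ be a compact subset of $\{f\ge t\}$. Index the rows by pairs $(v,z)$ with $\|v\|=1$ and $z\in\mathcal Z$, and the columns by unit vectors $u\in\R^n$. Take
\[
\mathcal X=u^\top\Gamma v+g_0,\qquad\mathcal Y=u^\top g+v^\top g',\qquad c=u^\top z,
\]
with independent standard Gaussian $g_0\in\R$, $g\in\R^n$ and $g'\in\R^p$. The difference of covariances is $(1-u^\top\tilde u)(1-v^\top\tilde v)\ge0$, so the inequality applies. The two min-max values are $\min_{v,z}\|\Gamma v-z\|+g_0$ and $\operatorname{dist}(g,\mathcal Z)-\|g'\|$. Restricting to $g_0<0$ and exhausting $\{f\ge t\}$ by compact sets, we get
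\begin{equation}\label{eq:gordon}
\Pr(\lambda_{\max}(H')\ge t)\le2\Pr\Big(\max_{\|s\|\le\|g'\|}f(g+s)\ge t\Big).
\end{equation}

Let $\mu=(1+\eta)\max(\theta,\sigma)$. With high probability $\mu-|d_i|\ge c_\eta\mu$ for all $i$. Completing squares, we have for $\|s\|\le\|g'\|$
\begin{align*}
f(g+s)&\le\frac1p\sum_id_ig_i^2+\mu\frac{\|g'\|^2}p+\frac1p\sum_i\frac{d_i^2g_i^2}{\mu-d_i}\\
&\le\frac1p\sum_id_ig_i^2+\mu\frac{\|g'\|^2}p+\frac1{p\mu}\sum_id_i^2g_i^2+\frac{C_\eta}{p\mu^2}\sum_i|d_i|^3g_i^2 .
\end{align*}
The four terms are $O_P(\sigma/\sqrt p)$, $(1+o_P(1))\mu$, $(1+o_P(1))\sigma^2/\mu$ and $O_P(\sigma\sqrt y)$. Their sum is at most $(1+\eta+o_P(1))\Lambda$. By~\eqref{eq:gordon}, and the same argument for $-H'$, we get $\|H\|\le(1+o_P(1))\Lambda$.

\medskip\noindent\textbf{Lower bound.}
We first check that $H/\sigma$ obeys the semicircle law, as in the unweighted case~\cite{BY}. Fix $z$ with $\operatorname{Im}z>0$. Let $b_i=d_i/\sigma$, $R=(H/\sigma-z)^{-1}$ and $s_n=\tr R/p$, and let $R_i$ be the resolvent without the $i$-th term. Since $|\tr R-\tr R_i|\le C|b_i|$, the Efron--Stein inequality gives $\operatorname{Var}s_n=O(1/p)$. The bounded variable $\alpha_i=u_i^\top R_iu_i$ is independent of $b_i$, and $\alpha_i-\E s_n\to0$ in $L^2$. The resolvent identity gives $u_i^\top Ru_i=\alpha_i-b_i\alpha_i^2+O(b_i^2)$, so
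\[
1+z\E s_n=\frac1p\sum_i\E\,b_i\,u_i^\top Ru_i=-(\E s_n)^2+o(1).
\]
Thus $s_n$ converges in probability to the Stieltjes transform $s(z)$ of the semicircle law on $[-2,2]$.

Pass to a subsequence with $\theta/\sigma\to t\in[0,\infty]$. If $t\le1$, the semicircle law gives $\|H\|\ge(2-o_P(1))\sigma$, as required. Otherwise write $H=d_*u_*u_*^\top+H_*$, where $d_*=\max_id_i$. The vector $u_*$ is uniform and independent of $(d_*,H_*)$.

If $t<\infty$, the Sherman--Morrison formula gives $u_*^\top Ru_*\to s(z)/(1+ts(z))$ in probability. The limit is the Stieltjes transform of a probability measure with an atom at $t+1/t$. Hence $\|H\|/\sigma\ge t+1/t-o_P(1)$.

If $t=\infty$, then $\E\|H\|_F^2=p\sigma^2$ gives
\[
\E[(u_*^\top H_*u_*)^2\mid H_*]\le\|H_*\|_F^2/p=O_P(\sigma^2+\theta^2/p).
\]
So $\|H\|\ge u_*^\top Hu_*=(1+o_P(1))\theta$.\qed

\subsubsection{Proof of part (b)}

Put $\omega_i=1/(u_i^\top V^{-1}u_i)$ and $e=\omega-\one$. Then $V-T=T(e)$, and $\sum_ie_i=0$ because $\tr V=p$. We approximate $e$ by explicit vectors in two stages. A bar denotes the mean of a vector.

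\emph{Step 1: a Gram matrix.} Let $\Theta_i=u_iu_i^\top-\Id/p$ and $G_{ij}=\tr(\Theta_i\Theta_j)=(u_i^\top u_j)^2-1/p$. We claim that $\lambda:=y\|G\|\to0$ in probability. For symmetric $B$,
\begin{equation}\label{eq:sphere}
\E\,(u_1^\top Bu_1)\,u_1u_1^\top=\frac{2B+(\tr B)\Id}{p(p+2)} .
\end{equation}
Hence $\E[G_{12}G_{23}\mid u_1,u_3]=2G_{13}/(p(p+2))$. Also $\E G_{12}^4\le Cp^{-4}$, so $|\E G_{12}G_{23}G_{34}G_{41}|\le Cp^{-6}$. The off-diagonal part $G'$ of $G$ therefore satisfies
\[
y^4\,\E\tr G'^4\le Cy^4(n^4p^{-6}+n^3p^{-4})=C(p^{-2}+n^{-1})\to0 .
\]
The diagonal of $G$ contributes at most $y$ to $\lambda$, and the claim follows.

\emph{Step 2: replacing $V$ by $S$ in the weights.} Let
\[
\zeta_i=\frac1{u_i^\top S^{-1}u_i}=\frac1n\Big(\|x_i\|^2+\frac1{u_i^\top A_i^{-1}u_i}\Big)\sim\frac{\chi_n^2}n .
\]
Then $\|\zeta-\one\|=O_P(1)$ and $\|\zeta-\one\|_\infty=O_P(\sqrt{\ln n/n})$. Since $T(e)=y\sum_ie_i\Theta_i$ and $\E\|S-T\|_F^2=2y$,
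\[
\|V-S\|_F\le\sqrt{y\lambda}\,\|e\|+O_P(\sqrt y).
\]
Put $B=V^{-1}-S^{-1}$. Both $V$ and $S$ tend to $\Id$ in operator norm, by~\eqref{eq:LR} and part (a) together with $\|S-\Id\|=O_P(\sqrt y)$. So $\|B\|_F\le2\|V-S\|_F$ with high probability, and
\[
\Big(\sum_i\big(\tr B\Theta_i\big)^2\Big)^{1/2}\le\|G\|^{1/2}\|B\|_F\le2\lambda\|e\|+O_P(\sqrt\lambda).
\]
Now use the identity
\[
\frac{e_i}{\omega_i}=\frac{\zeta_i-1}{\zeta_i}-\frac{\tr B}p-\tr B\Theta_i,
\]
in which $\omega_i$ and $\zeta_i$ tend to $1$ uniformly. Projecting orthogonally to $\one$ gives $\|e-(\zeta-\bar\zeta\one)\|=o_P(1)(1+\|e\|)$. Hence $\|e\|=O_P(1)$, and
\begin{equation}\label{eq:ezeta}
\|e-(\zeta-\bar\zeta\one)\|=o_P(1),\qquad\|e\|_\infty\le C\|V-S\|+O_P(\sqrt{\ln n/n}).
\end{equation}
The second bound, valid with high probability, follows from $\|\omega-\zeta\|_\infty\le C\|B\|$.

\emph{Step 3: decoupling.} Fix $L$, and split the indices into $L$ blocks of size at most $\lceil n/L\rceil$. For a block $J$ and $i\in J$, let
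\[
B_J=\frac1n\sum_{j\notin J}(x_jx_j^\top-\Id),\qquad a_i=u_i^\top B_Ju_i .
\]
Each $na_i$ is a centered chi-square variable with at most $n$ degrees of freedom. So $\E a_i^4\le Cn^{-2}$, and $\sum_i\Pr(|a_i|>\tau)\to0$ for $\tau=C\sqrt{\ln n/n}$.

Apply Lemma~\ref{lem:bern} to each block $J$, conditionally on $(x_j)_{j\notin J}$. Both $\|B_J\|$ and $\tr B_J$ are $O_P(\sqrt y)$, so by~\eqref{eq:sphere} the conditional mean has norm $O_P(\sqrt y/p)$. In view of~\eqref{eq:Lambda},
\[
|\bar a|\le\|T(a)\|=O_P\big(\sqrt y/p+\sqrt{y/n}+y\sqrt{\ln n/n}\big)=o_P(\Lambda),
\]
where the first inequality holds because $\bar a=\tr T(a)/p$.

By the Bartlett decomposition, $Y_i=u_i^\top A_iu_i-1/(u_i^\top A_i^{-1}u_i)$ has the $\chi_{p-1}^2$ law. For $i\in J$,
\[
n(\zeta_i-1-a_i)=(\|x_i\|^2-p)-(Y_i-p+1)+\sum_{j\in J\setminus\{i\}}\big((u_i^\top x_j)^2-1\big).
\]
Therefore $\E\|\zeta-\one-a\|^2\le C(y+1/L)$, with $C$ absolute.

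\emph{Step 4: conclusion.} Let $e'=e-a+\bar a\one$. By~\eqref{eq:ezeta},
\[
\|e'\|\le\|\zeta-\one-a\|+o_P(1),\qquad\|e'\|_\infty\le C\|V-S\|+O_P(\sqrt{\ln n/n}).
\]
We have $V-T=T(a)-\bar aT+T(e')$. Lemma~\ref{lem:norm}, applied to $e'$, gives with high probability
\[
\|V-T\|\le o_P(\Lambda)+Cn^{-1/2}\|\zeta-\one-a\|+Cy\big(\|V-T\|+\|S-T\|\big).
\]
Since $y\to0$, part (a) yields $\|V-T\|/\Lambda\le C\|\zeta-\one-a\|+o_P(1)$, with $C$ independent of $L$. Apply Markov's inequality and let $L\to\infty$.\qed

\subsection{Proof of Lemma~\ref{lem:bulk}}

The proof combines a monotonicity property of leverage scores, familiar from frame scaling~\cite{DR}, with a tail bound strong enough for a union bound over all pairs of subsets.

Let $\eps=\eta/3<1/4$ and $k=\lceil\eps n\rceil$. Let $I$ and $J$ be the sets of indices of the $k$ largest and the $k$ smallest weights. It suffices to show that $\max_Jw>(1-\eps)\min_Iw$.

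Suppose not, and rescale so that $\min_Iw=1$. Put $d=\one-\eps1_J$. Then $w\ge d$ on $I$ and $w\le d$ off $I$. The function
\[
\tr B(B+B')^{-1}=p-\tr B'(B+B')^{-1}
\]
is increasing in $B\succeq0$ and decreasing in $B'\succeq0$. At $B=S(w1_I)$ and $B'=S(w1_{I^c})$ it equals $yk$. So for any $\nu>0$,
\begin{equation}\label{eq:fIJ}
f:=\tr\big(S(1_I)R\big)\le yk,\qquad\text{where }R=(S(d)+\nu\Id)^{-1}.
\end{equation}
We show that, for small $\nu$ and fixed disjoint sets $I,J$ of size $k$, the event~\eqref{eq:fIJ} has probability at most $e^{-2n+o(n)}$. As there are at most $3^n$ such pairs, this proves the lemma.

\emph{The mean of $f$.} Let $R_i$ be $R$ with $x_i$ replaced by $0$. Put $\alpha_i=x_i^\top R_ix_i/n$, $\kappa=\E\tr R/n$ and $\varphi(t)=t/(1+t)$. Since $|\tr R-\tr R_i|\le1/\nu$, the variance of $\tr R/n$ is $O(1/n)$. By~\eqref{eq:Q}, $\alpha_i-\kappa\to0$ in probability, uniformly in $i$. Summing the identity $d_ix_i^\top Rx_i/n=\varphi(d_i\alpha_i)$ over all $i$, and then over $I$, gives
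\[
y=\nu\kappa+(1-\eps)\varphi(\kappa)+\eps\varphi((1-\eps)\kappa)+o(1),\qquad\E f=k(\varphi(\kappa)+o(1)).
\]
The main term on the right of the first equation is continuous and increasing in $\kappa$. For small $\nu$ it is less than $y_0$ at $\kappa_0=y_0/(1-y_0)$, where $\varphi(\kappa_0)=y_0$. Hence $\liminf\kappa>\kappa_0$, and $\E f\ge yk+c_1n$ for some $c_1>0$ and all large $n$.

\emph{The lower tail of $f$.} Let $B_i=S(1_{I\setminus\{i\}})$ and $\beta_i=x_i^\top R_iB_iR_ix_i/n$. Since $B_i\preceq R_i^{-1}$, we have $0\le\beta_i\le\alpha_i$. The Sherman--Morrison formula gives
\[
f=\tr(B_iR_i)+\frac{1_{i\in I}\,\alpha_i-d_i\beta_i}{1+d_i\alpha_i}.
\]
The first term does not involve $x_i$. The second is bounded by $1$ and is Lipschitz on $\{0\le\beta\le\alpha\}$. Both $\alpha_i$ and $\beta_i$ are quadratic forms in $x_i$ with positive semidefinite matrices of norm at most $1/(\nu n)$. By~\eqref{eq:Q}, the variance of $f$ given $(x_j)_{j\ne i}$ is therefore at most a deterministic $v_n\to0$.

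So the Doob martingale of $f$ has increments bounded by $2$ and conditional variances at most $v_n$. This gives $\E e^{-t(f-\E f)}\le\exp(nv_nt^2e^{2t}/2)$ for $t>0$. Take $t=2/c_1$ and apply Markov's inequality.\qed

\subsection{Proof of Lemma~\ref{lem:extreme}}

We use Talagrand's inequality~\cite{Tal} in the following form. If $F\ge0$ is a convex $1$-Lipschitz function of independent variables bounded by $L$, then $\Pr(|F-(\E F^2)^{1/2}|>t)\le Ce^{-ct^2/L^2}$.

\emph{Step 1: existence.} Choose $\rho\in(0,1)$ with $\Pr(\xi=a)\le\rho$ for all $a$. On a subspace of dimension $j$, some $j$ coordinates determine the others. So the subspace contains $x_1$ with probability at most $\rho^{p-j}$, as observed by Odlyzko~\cite{Odl}. In particular, some $x_i$ vanishes with probability at most $n\rho^p$.

Reveal $N$ samples one at a time, and call a step idle if it does not raise the rank. Given the past, at least $t$ idle steps occur at rank $j$ with probability at most $\rho^{(p-j)t}$. If the final rank is at most $k<p$, there are at least $N-k$ idle steps at ranks $0,\dots,k$. Chernoff's bound with base $\rho^{-(p-k)/2}$ shows that this has probability at most
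\[
\rho^{(p-k)(N-k)/2}\prod_{l\ge0}(1-\rho^{l+1/2})^{-1}.
\]
For $N=\lceil kn/p\rceil$ and $1\le k<p$, we have $N-k\ge ck$ and $\binom nN\le n^{C\min(k,p-k)}$. A union bound shows that the condition of Kent and Tyler fails with probability at most $e^{-cn}$.

\emph{Step 2: lower tails of quadratic forms.} For each $\eps>0$ there is $c>0$ such that, for large $p$ and all $0\preceq M\preceq\Id$,
\begin{equation}\label{eq:lower}
\Pr(x_1^\top Mx_1<\tr M-\eps p)\le e^{-cp}.
\end{equation}
To see this, choose $L$ with $\Pr(|\xi|>L)\le\eps/8$ and $\operatorname{Var}(\xi\mid|\xi|\le L)\ge1-\eps/4$. Outside an event of exponentially small probability, at most $\eps p/4$ coordinates of $x_1$ exceed $L$ in modulus. Condition on their positions and values. The conditional mean of $x_1^\top Mx_1$ is then at least $\tr M-\eps p/2$. Talagrand's inequality for $\|M^{1/2}x_1\|$, with $t=\eps\sqrt p/4$, gives~\eqref{eq:lower}.

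Since $x_1^\top Mx_1$ is nonnegative with mean $\tr M$, \eqref{eq:lower} implies $\E|x_1^\top Mx_1-\tr M|=o(p)$ uniformly in $M$. This proves~\eqref{eq:Q}.

\emph{Step 3: the largest weight.} Tikhomirov~\cite{Tik} proved that an $N\times p$ matrix with i.i.d.\ entries from a fixed nondegenerate law, with $N/p$ bounded below by a constant greater than $1$, has smallest singular value at least $c\sqrt N$ with probability at least $1-e^{-cN}$ for large $N$. So almost surely $A_i\succeq c_0n\Id$ for all $i$ and all large $n$. This bounds $\lambda_{\min}(S)$ from below. With the Mar\v{c}enko--Pastur law and interlacing, it also gives $\tr A_i^{-1}=p/q+o(1)$ uniformly in $i$.

For a set $J$ of indices, $h_iK_i(J^c)=x_i^\top Mx_i$, where
\[
M=A_i^{-1}\Big(\sum_{j\notin J,\,j\ne i}x_jx_j^\top\Big)A_i^{-1}.
\]
This matrix is independent of $x_i$, satisfies $0\preceq M\preceq A_i^{-1}$, and differs from $A_i^{-1}$ by rank at most $|J|$. Hence $\tr M\ge\tr A_i^{-1}-|J|/(c_0n)$. Fix $\eps\in(0,1/4)$. For sufficiently small $\eta\in(0,\eps)$, the bound \eqref{eq:lower} survives a union bound over $i$ and over $|J|\le\eta n$. So almost surely, for large $n$,
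\begin{equation}\label{eq:rK}
r_i\le(1+\eps)K_i(J^c)\qquad\text{for all $i$ and all $|J|\le\eta n$.}
\end{equation}

By Lemma~\ref{lem:bulk} we may take $J=\{j:|w_j-1|>\eta\}$. Let $W=w_i$ be the largest weight, and put $b=K_i(J^c)$, which is positive by~\eqref{eq:rK}. Lemma~\ref{lem:sandwich}(a) and~\eqref{eq:rK} give
\[
W\le(1+\eps)b\,\big((1+\eps)b+(1-b)W\big)\le(1+\eps)^2b^2+(1-b^2)W .
\]
Thus $1\le W\le(1+\eps)^2$, and $\max_iw_i\to1$ almost surely.

\emph{Step 4: the smallest weight.} Assume one of the two moment conditions. Limits are almost sure or in probability accordingly. Write $\xi=\xi'+\xi''$ with $\xi'=\xi1_{|\xi|\le L}-\E\,\xi1_{|\xi|\le L}$, and split $X=X'+X''$ in the same way. Then
\[
\sqrt{h_i}\le\|A_i^{-1/2}x_i'\|+\|X''\|/\sqrt{c_0n}.
\]
By Talagrand's inequality, the first term is at most $\sqrt{p/q}+o(1)$ uniformly in $i$. By \cite{YBK,Sil89}, $\|X''\|^2/n\le4\E\xi''^2+o(1)$. Letting $L\to\infty$, we get $\min_ir_i\ge1-o(1)$.

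Suppose then that $\min_ir_i\ge1-\eps$, and let $w_i=1/W'$ be the smallest weight. By~\eqref{eq:rK}, $b=K_i(J^c)\ge1/2$. The lower bound in Lemma~\ref{lem:sandwich}(a) gives
\[
(1-\eps)W'\le\frac b{1-\eps}+(1-b)W' .
\]
Hence $1\le W'\le(1-\eps)^{-1}(1-2\eps)^{-1}$, and $\min_iw_i\to1$.\qed

\section{Summary}

For Gaussian samples we determined the first order asymptotics of $\|p\hat\Sigma-S\|$ in the whole range $n>p\to\infty$. In the proportional regime the logarithmic factor is present, and it is produced by a single sample. For i.i.d.\ entries, Tyler's estimator obeys the Mar\v{c}enko--Pastur law under a finite variance, and the fourth moment is the exact threshold for almost sure approximation by $S$ in operator norm.

The exact rate in Theorem~\ref{thm:gauss} and the Tracy--Widom law are proved here only for Gaussian samples, and their proofs use rotation invariance. Their analogues for other entry distributions remain open, as do the fluctuations of $\|p\hat\Sigma-S\|$ around $\Lambda$.

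\end{document}
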